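# Einstein-Gauss-Bonnet Black Holes in the Ensemble-averaged Theory to All Orders in Newton's Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ensemble-averaged free energy of Einstein-Gauss-Bonnet (EGB) black holes in anti-de Sitter (AdS) spacetime to all orders in $G_N$. The result covers every dimension $D\ge5$, with or without charge, and is uniform through the phase transitions. Near criticality, the Reissner-Nordström-AdS (RN-AdS) partition function equals that of the neutral five-dimensional EGB black hole, up to a regular factor and a regular change of parameters. At the Hawking-Page transition, $D$-dimensional EGB and $d$-dimensional Schwarzschild-AdS black holes are related in this way if and only if $d=D-2$. Near that transition, for $D\neq7$, the correction to the classical free energy reaches $\frac{|D-7|}{2(D-5)}T\ln(1/G_N)$ at leading order, far above the familiar $T/2$. Finally, we allow any theory of gravity and any measure on the horizon radius. The correction can equal $T/2$ through order $G_N^3$ on a range of temperatures only if the mass-entropy curve is a conic, and it then equals $T/2$ to all orders. For EGB and Lovelock black holes, no measure achieves this even through order $G_N^2$.

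## I. Introduction

Black holes in AdS spacetime can be in stable equilibrium with a heat bath, which makes them a testing ground for the statistical mechanics of gravity. Neutral black holes undergo the Hawking-Page transition [1], the bulk image of deconfinement [2]. Charged ones have a line of first-order transitions that ends at a critical point [3]. These transitions are sharp only as $G_N\to0$.

To go beyond this limit, one can integrate over geometries of arbitrary horizon radius. Such reduced path integrals go back to Whiting and York [4], and to Ref. [5] for Gauss-Bonnet gravity. Cheng, Liu and Wei [6] used one to define an averaged free energy and found $\langle F\rangle\approx F_{\rm cl}+T/2$. The same correction was found for Kerr-AdS [7]. Ali, Fairoos, Rizwan, Safir and Cheng [8] derived it for EGB black holes in a Gaussian approximation and fitted the next coefficient numerically. They supported the conjecture that $T/2$ is independent of the theory of gravity. They also argued that five- and six-dimensional EGB black holes resemble RN-AdS and Schwarzschild-AdS black holes beyond the classical limit. One-loop thermodynamics with a different measure was developed in Ref. [9].

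The strongest result we know of is due to Anand and Cheng [10]. They show that a unique interior minimum of order $m$ contributes $T/m$, and they extend this to several variables. They describe the critical region by a quartic integral (see also Refs. [11, 12]), with relative error $O(G_N^{1/4})$ in a window that shrinks with $G_N$. Their propositions exclude coexisting phases and minima at the end of the integration range, such as thermal AdS, and they stop at the first correction.

Here we remove these restrictions for EGB black holes. We obtain the partition function to all orders in a fixed neighborhood of any point of the phase diagram (Result 1). We turn the resemblances of Ref. [8] into identities and find when they fail (Results 2 and 3). We then determine how badly the $T/2$ law breaks down near a transition (Result 4), and how accurate it can be in any theory (Result 5).

Our tools come from uniform asymptotics [13, 14]. The idea of absorbing corrections into the parameters of a normal form is borrowed from semiclassical analysis [15], and the sum over phases parallels finite-size scaling theory [16]. The nearest analogue of Result 5 known to us is the classification of statistical models with an exact saddle-point or Laplace approximation [17, 18], in which the measure is fixed in advance.

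Section II classifies the dominant saddles. Section III evaluates the ensemble integral and compares EGB with Einstein gravity. Section IV treats the corrections to the free energy, and Sec. V discusses the scope of the results.

## II. Thermodynamics and Stable Phases of EGB-AdS Black Holes in $D$ Dimensions

We set the AdS radius $L$ to one and write $g=G_N/L^{D-2}$. Let $\alpha>0$ be the Gauss-Bonnet coupling multiplied by $(D-3)(D-4)$, and let $q$ be the charge parameter. A spherical black hole of horizon radius $r$ has mass $M=\mathcal M/g$ and entropy $S=\mathcal S/g$, where [19]

$$
\mathcal M=k\left(r^{D-1}+r^{D-3}+\alpha r^{D-5}+\frac{q^2}{r^{D-3}}\right),\qquad
\mathcal S=4\pi k\left(\frac{r^{D-2}}{D-2}+\frac{2\alpha r^{D-4}}{D-4}\right),\tag{1}
$$

and $k=(D-2)\Omega_{D-2}/16\pi$. Dropping the $\alpha$ terms gives the RN-AdS and Schwarzschild-AdS black holes in $D\ge4$.

At ensemble temperature $T$ the Euclidean action is [20]

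$$
I_E=\phi/g,\qquad \phi(r)=\mathcal M(r)/T-\mathcal S(r).\tag{2}
$$

The ensemble-averaged theory [6, 8] is defined by

$$
Z=\int_0^\infty e^{-\phi/g}\,dr,\qquad \langle F\rangle=T\langle I_E\rangle=Tg\,\partial_g\ln Z .\tag{3}
$$

The classical free energy is $F_{\rm cl}=T\phi_{\min}/g$.

We first find which minima can dominate Eq. (3). An interior minimum $r_H$ has *order* $m$ if $\phi-\phi(r_H)$ vanishes like $(r-r_H)^m$. Zeros are counted with multiplicity.

Suppose that $a_4r^4-a_3r^3+a_2r^2-a_1r+a_0$ has four positive zeros. Newton's inequalities for their elementary symmetric means give $\sigma_2/\sigma_1\ge\sigma_3/\sigma_2\ge\sigma_4/\sigma_3$. Hence

$$
\varrho\equiv\frac{a_1a_2}{a_0a_3}\ge6,\tag{4}
$$

with equality exactly when the four zeros coincide. We apply this to

$$
\frac{T}{k}\,r^{D-2}\phi'=r^{2D-8}\Big[(D-1)r^4-\tau r^3+(D-3)r^2-2\alpha\tau r+(D-5)\alpha\Big]-(D-3)q^2,\tag{5}
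$$

where $\tau=4\pi T$.

*Charged black holes, and neutral ones in $D=5$.* The global minima are interior, because either $\phi\to\infty$ as $r\to0$ or $\phi'(0)<0$. The derivative of Eq. (5) is $r^{2D-9}Q(r)$, where $Q$ is a quartic. Minima of orders $m_j$ and the maxima between them give at least $\sum m_j-1$ zeros of $\phi'$. By Rolle's theorem, $Q$ then has at least $\sum m_j-2$ positive zeros. So $\sum m_j\le6$, and equality requires four positive zeros.

This is impossible for $D=5$, where $Q(0)=0$. For $D\ge6$ the quartic $Q$ has

$$
\varrho=\frac{2(D-3)^2(2D-7)}{(D-4)(D-5)(2D-5)} .
$$

For $D\ge7$ this is less than $16/3$, which violates Eq. (4). For $D=6$ it is $45/7\ne6$, which excludes a fourfold zero and hence $m=6$.

The orders of the global minima are therefore $(2)$, $(2,2)$ or $(4)$. The further possibilities $(2,2,2)$ and $(2,4)$ can arise only for $D=6$, in agreement with the known phase diagrams [21].

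*Neutral black holes in $D\ge6$.* Now $r=0$, which represents thermal AdS, is a local minimum:

$$
\phi=\frac{k\alpha}{T}\,r^{n}\,[1+O(r)],\qquad n=D-5 .\tag{6}
$$

The bracket in Eq. (5) is positive at $0$ and at $\infty$, and it has $\varrho=2(D-3)/(D-5)\le6$. It thus has at most two positive zeros, or else one fourfold zero at which it does not change sign. So there is at most one interior local minimum, and its order is 2. The endpoint is a global minimum for $T\le T_{HP}\equiv\min_r\mathcal M/\mathcal S$, and the black hole is one for $T\ge T_{HP}$. Schwarzschild-AdS in $d$ dimensions has the same structure with $n=d-3$.

## III. Ensemble Average Theory to All Orders

Let $\theta$ denote $T$ together with those of $\alpha,q$ that are nonzero, and fix a point $\theta_0$. We work at small $g$ in a $g$-independent neighborhood of $\theta_0$. We use three terms for functions of $(\theta,g)$:

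- *Regular* means smooth in $\theta$ and in some root $g^{1/n}$, up to and including $g=0$.
- *Flat* means that the function and all its derivatives are $O(g^N)$ for every $N$.
- *Negligible* means that the function and all its derivatives are $O(g^Ne^{-\phi_{\min}/g})$ for every $N$.

Insert a smooth cutoff $\chi_j$ around each global minimum of $\phi(r;\theta_0)$. In the remaining region $\phi-\phi_{\min}$ has a positive lower bound. Also, $\phi$ grows like a power as $r\to\infty$, and as $r\to0$ if $q\neq0$. The contribution of this region is therefore negligible.

Consider an interior minimum of order $m$. By Levinson's theorem [14] there is a change of variable $r=r(x,\theta)$, analytic in both arguments and with $J=\partial_xr>0$, such that

$$
\phi=\psi_0(x)\equiv A_0+x^m+\sum_{i=1}^{m-2}X_{i,0}\,x^i .\tag{7}
$$

The coefficients are analytic in $\theta$, and $X_{i,0}(\theta_0)=0$.

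We next remove the Jacobian. Introduce the formal series

$$
y=x+\sum_{\ell\ge1}g^\ell y_\ell(x,\theta),\qquad A=\sum_{\ell\ge0}g^\ell A_\ell(\theta),\qquad X_i=\sum_{\ell\ge0}g^\ell X_{i,\ell}(\theta),
$$

and put $\psi(y)=A+y^m+\sum_iX_iy^i$. The condition $Je^{-\psi_0/g}dx=e^{-\psi/g}dy$ reads

$$
\psi(y)-g\ln\partial_xy=\psi_0(x)-g\ln J .\tag{8}
$$

At order $g^\ell$ this becomes

$$
\psi_0'(x)\,y_\ell+A_\ell+\sum_{i=1}^{m-2}X_{i,\ell}\,x^i=H_\ell ,\tag{9}
$$

where $H_1=-\ln J$ and each later $H_\ell$ is fixed by lower orders.

Equation (9) is division with remainder by the polynomial $\psi_0'$, which has degree $m-1$. Choose a complex disc on which $\ln J$ is analytic, and restrict $\theta$ so that the zeros of $\psi_0'$ stay in a smaller disc. The quotient is

$$
y_\ell(x)=\frac1{2\pi i}\oint\frac{H_\ell(\zeta)\,d\zeta}{\psi_0'(\zeta)(\zeta-x)},
$$

with the contour enclosing $x$ and these zeros. It is analytic on the same disc and for the same $\theta$ as $H_\ell$. Thus Eq. (9) is solved at every order on one fixed domain.

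By Borel's lemma there are smooth functions $y,A,X_i$ with these Taylor series in $g$. They satisfy Eq. (8) up to a flat error, whose effect on the integral is negligible. Removing the cutoff and extending $y$ to the real line is also negligible, since $\psi-\phi_{\min}$ has a positive lower bound on the added region.

At an endpoint minimum we use $x=\phi^{1/n}$, which is an analytic coordinate by Eq. (6). The contribution is

$$
g^{1/n}\int_0^\infty(\chi_jJ)(g^{1/n}v)\,e^{-v^n}dv .
$$

The integral is regular and positive, so it can be written as $e^{-A/g}$ with $A$ regular.

Call these contributions $Z_j$. We have shown that $Z-\sum_jZ_j$ is negligible. Integrating over an interval of length $g$ next to the minimum gives $Z\ge{\rm const}\cdot g\,e^{-\phi_{\min}/g}$. Every derivative of $Z$ is bounded by a power of $1/g$ times $e^{-\phi_{\min}/g}$. Therefore $\ln(Z/\sum_jZ_j)$ is flat, and we absorb it into each $A$. This proves the following.

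**Result 1.** *Near any $\theta_0$, and for small $g$, $Z=\sum_jZ_j$ with one term for each global minimum of $\phi(r;\theta_0)$:*

$$
Z_j=e^{-A_j/g}\times
\begin{cases}
\sqrt{\pi g}, & \text{order }2,\\[2pt]
\displaystyle\int_{-\infty}^{\infty}e^{-(y^4+Xy^2+Yy)/g}\,dy, & \text{order }4,\\[6pt]
g^{1/n}, & \text{thermal AdS}.
\end{cases}\tag{10}
$$

*The functions $A_j,X,Y$ are regular. At interior minima they are smooth in $g$ itself, with Taylor coefficients given by Eq. (9). By Sec. II, no other case occurs.*

Since this identity can be differentiated in $g$, it gives $\langle F\rangle$ to all orders. At $\theta_0$ itself $X$ and $Y$ are $O(g)$, so $Z_j\sim g^{\nu_j}e^{-\phi_{\min}/g}$ with $\nu_j=\frac12,\frac14$ or $\frac1n$. The smallest exponent dominates, and

$$
\lim_{g\to0}\big(\langle F\rangle-F_{\rm cl}\big)=T\min_j\nu_j\in\left\{\frac T2,\ \frac T4,\ \frac T{D-5}\right\}.\tag{11}
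$$

The first two values are those of Refs. [8, 10]. The third generalizes the value $T$ found for thermal AdS$_4$ in Ref. [6].

To compare different black holes, we call two families *equivalent* at $\theta_0$ and $\hat\theta_0$ if

$$
Z(\theta,g)=e^{-B(\theta,g)/g}\,\hat Z\big(\hat\theta(\theta,g),g\big).\tag{12}
$$

Here $B$ and $\hat\theta$ must be regular, and $\hat\theta(\cdot,0)$ must be a local diffeomorphism taking $\theta_0$ to $\hat\theta_0$. Equivalent families have the same transition, rounded in the same way, at every order in $g$.

### A. Case-I: Five dimensions

For $D=5$ and $q=0$, put $t=\pi T/3$, $\lambda=3\pi/(8T)$ and $y=\lambda^{1/4}(r-t)$. Then

$$
\phi=\lambda\left(r^4-4tr^3+r^2-24\alpha t\,r+\alpha\right)=\phi(t)+y^4+Xy^2+Yy,
$$

$$
X=\lambda^{1/2}(1-6t^2),\qquad Y=2\lambda^{3/4}\,t\,(1-4t^2-12\alpha).\tag{13}
$$

This black hole is already in normal form. Its Jacobian is constant, so $X$ and $Y$ receive no corrections. Two phases coexist on $Y=0$, $X<0$. The critical point is $t^2=1/6$, $\alpha=1/36$. There $\partial_\alpha X=0$, while $\partial_tX$ and $\partial_\alpha Y$ are nonzero, so $(X,Y)$ are local coordinates on the parameter space.

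Now take any charged black hole of Eq. (1), with $\alpha\ge0$ fixed, at a point where its only global minimum has order 4. Varying the parameters in Eq. (7) gives $\delta\phi=\delta A_0+x\,\delta Y_0+x^2\delta X_0+O(x^3)$. If $\delta X_0=\delta Y_0=0$, then $\delta\phi'$ has a double zero at the saddle. On the other hand, $\mathcal M'=T\mathcal S'+O(x^3)$ gives

$$
-T\,r^{D-2}\,\delta\phi'=r^{D-2}\mathcal S'\,\delta T+2k(D-3)\,q\,\delta q+O(x^3).
$$

Since $(r^{D-2}\mathcal S')'>0$, a double zero forces $\delta T=\delta q=0$. So $(X,Y)$ are local coordinates for this family too. By the implicit function theorem we can equate the functions $X,Y$ of the two families for all small $g$. This gives Eq. (12) with $B=A-\hat A$.

At a coexistence point of type $(2,2)$, Result 1 gives

$$
Z=\sqrt{\pi g}\;e^{-A_1/g}\big(1+e^{-\Delta/g}\big),\qquad \Delta=A_2-A_1 .
$$

At the transition and at $g=0$ we have $\Delta=0$ and

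$$
\partial_T\Delta=-(\mathcal S_2-\mathcal S_1)/T\ne0 .\tag{14}
$$

We may therefore set $\hat\alpha-\hat\alpha_0=q-q_0$ and solve $\hat\Delta=\Delta$ for $\hat T$.

**Result 2.** *Every RN-AdS black hole in $D\ge4$, and every charged EGB black hole, is equivalent to the neutral five-dimensional EGB black hole at critical points of type $(4)$ and at coexistence points of type $(2,2)$.*

The map can be computed order by order. For RN-AdS$_4$ the classical critical point is $r_c=1/\sqrt6$, $q_c=1/6$, $T_c=\sqrt6/(3\pi)$. With $r=r_c(1+z)$, the action there is $\phi-\phi(r_c)=\frac{\pi}{24}z^4/(1+z)$. Thus $x\propto z(1+z)^{-1/4}$. Up to constants and terms of order $z^3$,

$$
-\ln J=-\frac z2+\frac{11z^2}{32},\qquad
\delta\phi=-\frac\pi6\frac{\delta T}{T_c}(2z+z^2)+\frac{\pi}{12}\frac{\delta q}{q_c}(z^2-z).
$$

By Eq. (9), $X=Y=0$ requires the $z$ and $z^2$ terms of $\delta\phi-g\ln J$ to vanish. The EGB critical point therefore corresponds to

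$$
T=T_c\left(1-\frac{5g}{16\pi}\right)+O(g^2),\qquad q=q_c\left(1-\frac{19g}{4\pi}\right)+O(g^2).\tag{15}
$$

### B. Case-II: Six and higher dimensions

Consider neutral black holes as families in $T$. Near the Hawking-Page point, with thermal AdS labeled 1, Result 1 gives

$$
Z=g^{1/n}e^{-A_1/g}\left(1+\sqrt\pi\,g^{1/2-1/n}e^{-\Delta/g}\right).\tag{16}
$$

Here $\Delta$ again obeys Eq. (14). For EGB, $n=D-5$. The same formula holds for Schwarzschild-AdS$_d$ with $\hat n=d-3$. If $n=\hat n$, solving $\hat\Delta=\Delta$ for $\hat T$ gives Eq. (12).

Conversely, at fixed $T\ne T_{HP}$ the quantity $g\ln Z$ is $\nu\,g\ln g$ plus a regular function. The exponent is $\nu=1/n$ below the transition and $\nu=1/2$ above it. Since $g\ln g$ is not regular, Eq. (12) forces the two families to have the same pair of exponents. Hence $n=\hat n$.

**Result 3.** *The neutral EGB black hole in $D\ge6$ dimensions and the Schwarzschild-AdS black hole in $d\ge4$ dimensions are equivalent at their Hawking-Page points if and only if $d=D-2$.*

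The six-dimensional resemblance noted in Ref. [8] thus holds to all orders for Schwarzschild-AdS$_4$. It fails for Schwarzschild-AdS$_6$, although the classical transition is of the same kind.

## IV. Non-classical Corrections Beyond $T/2$

### A. Across a first-order transition

Let two phases coexist at $T_*$, each being thermal AdS or a minimum of order 2. Write $Z_j=g^{\nu_j}b_je^{-\phi_j/g}$, where $\phi_j(T)$ is the value of $\phi$ at the local minimum. The amplitude $b_j$ is regular and positive. At $g=0$ it equals $\sqrt{2\pi/\phi''}$ for a black hole and $\Gamma(1+1/n)\,[T/(k\alpha)]^{1/n}$ for thermal AdS.

Choose one side of $T_*$, and let 1 label the phase that is classically stable there. Define

$$
u=\frac{\phi_2-\phi_1}{g}\ge0,\qquad \delta=\nu_2-\nu_1,\qquad R=g^{\delta}\,\frac{b_2}{b_1}.
$$

We have $g\partial_g\ln Z_j=\phi_j/g+\nu_j+O(g^{1/n})$, where $n=1$ if both phases are black holes. Equation (3) then gives, uniformly in $T$,

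$$
\frac{\langle F\rangle-F_{\rm cl}}{T}=\nu_1+\frac{u+\delta}{1+e^u/R}+O(g^{1/n}).\tag{17}
$$

Because $|\delta|\le1/2$, the second term is $O(g)$ for $u>3\ln(1/g)$. For smaller $u$, Eq. (14) gives $T-T_*=O(g\ln g)$. We may then replace $R$ by $R_*$, in which the $b_j$ are evaluated at $T=T_*$ and $g=0$. The error is $O(g^{1/n}\ln^2g)$.

At fixed $R_*$ the second term is largest when $(u+\delta-1)e^{u}=R_*$. This gives $u+\delta-1=W(R_*e^{\delta-1})$, where $W$ is the Lambert function, and the maximum value is this same number. Hence

$$
\max_T\frac{\langle F\rangle-F_{\rm cl}}{T}=\nu_1+W\big(R_*e^{\delta-1}\big)+o(1).\tag{18}
$$

For the neutral five-dimensional black hole the two wells of Eq. (13) are symmetric, so $R_*=1$. The correction then peaks at $[\frac12+W(1/e)]\,T\approx0.78\,T$ on both sides of the transition, for every $0<\alpha<1/36$.

At a Hawking-Page point with $n\neq2$, $R_*$ diverges as $g\to0$ on the side where $\nu_1>\nu_2$. Using $W(x)=\ln x-\ln\ln x+o(1)$, we obtain the following.

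**Result 4.** *For neutral EGB black holes with $D=6$ or $D\ge8$, the maximum over a fixed small interval around $T_{HP}$ is*

$$
\max_T\frac{\langle F\rangle-F_{\rm cl}}{T}=\frac{|D-7|}{2(D-5)}\ln\frac1g-\ln\ln\frac1g+O(1).\tag{19}
$$

*It is attained below $T_{HP}$ for $D=6$ and above $T_{HP}$ for $D\ge8$. For $D=7$ the maximum stays bounded.*

For $D\ge8$ the peak lies where the action has a unique, nondegenerate global minimum. So the $T/2$ law, although true at each fixed $T>T_{HP}$, misses the correction by an unbounded factor within the black hole phase. The cause is a displacement of the transition. By Eq. (16), the two phases have equal weight at

$$
\frac{T}{T_{HP}}=1+\left(\frac12-\frac1{D-5}\right)\frac{\ln(1/g)}{S_{HP}}+O(g),
$$

where $S_{HP}$ is the black hole entropy at $T_{HP}$.

### B. Within a single phase

From here on, $\mathcal M$ and $\mathcal S$ may be any smooth functions with $\mathcal S'>0$. The literature uses both $dr$ [6, 8] and $d\mathcal M$ [9, 10] as the measure, so we allow any smooth density $\mu$ that is positive near the saddles and independent of $g$ and $T$. We consider an open interval of temperatures on which one interior minimum of order 2 dominates, with the rest of the integral exponentially smaller.

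Let $x$ be any coordinate centered at the saddle, with measure $\mu(x)dx$. Write $\phi-\phi_{\min}=\frac12\phi''(0)\,x^2w(x)$ and set $y=x\sqrt w$. The coefficient of $y^{2\ell}$ in $\mu\,dx/dy$ is the formal residue of $\mu\,dx/y^{2\ell+1}$. Gaussian integration then gives Perron's classical formula [22],

$$
Z\sim\mu(0)\sqrt{\frac{2\pi g}{\phi''(0)}}\;e^{-\phi_{\min}/g}\sum_{\ell\ge0}c_\ell g^\ell,\qquad
c_\ell=\frac{(2\ell-1)!!}{\phi''(0)^\ell}\,e_\ell,\qquad
e_\ell=[x^{2\ell}]\,\frac{\mu(x)}{\mu(0)}\,w^{-\ell-\frac12},\tag{20}
$$

where $[x^{j}]$ extracts a Taylor coefficient. Inserting $(\phi-\phi_{\min})/g$ in the integral multiplies the $\ell$th term by $\ell+\frac12$. Therefore

$$
\langle F\rangle\sim F_{\rm cl}+\frac T2+T\,\frac{\sum_\ell\ell\,c_\ell g^\ell}{\sum_\ell c_\ell g^\ell}
=F_{\rm cl}+\frac T2+F_2\,g+F_3\,g^2+F_4\,g^3+\cdots,\tag{21}
$$

with $F_2=Tc_1$, $F_3=T(2c_2-c_1^2)$ and $F_4=T(3c_3-3c_1c_2+c_1^3)$.

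For the measure $dr$, the coefficient that follows $T/2$, which Ref. [8] obtained by fitting, is

$$
F_2=T\,\frac{5\phi'''^2-3\phi''\phi''''}{24\,\phi''^3}\bigg|_{r_H}
\quad\xrightarrow{\;D=5,\ q=0\;}\quad
\frac{2T^2}{\pi}\,\frac{14(r_H-t)^2+6t^2-1}{\left[6(r_H-t)^2-6t^2+1\right]^3}.\tag{22}
$$

It multiplies $G_N$, as in Ref. [6], rather than $G_N^2$ as written in Ref. [8].

On any stable branch, $\partial_T^2(F_{\rm cl}+T/2)=-dS/dT<0$. The local minimum of $F_{\rm cl}+T/2$ reported for $D=6$ in Ref. [8] therefore cannot lie on a branch where the expansion (21) applies.

### C. The limit of accuracy of the $T/2$ law

The coefficients $F_2,F_3,\dots$ depend on the measure, so one may hope to remove them by choosing it well. We now decide when this is possible.

As $T$ varies, the saddle sweeps out an arc of the plane curve $(\mathcal S,\mathcal M)$. On this arc

$$
\omega\equiv\mathcal S'\mathcal M''-\mathcal M'\mathcal S''=T\mathcal S'\phi''>0 .
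$$

We use the affine arc length $ds=\omega^{1/3}dr$ as coordinate, denote $d/ds$ by a dot, and let $\mu$ be the density with respect to $ds$. Then $\dot{\mathcal S}\ddot{\mathcal M}-\dot{\mathcal M}\ddot{\mathcal S}=1$. Differentiating this identity shows that

$$
\dddot{\mathcal S}=-\kappa\dot{\mathcal S},\qquad \dddot{\mathcal M}=-\kappa\dot{\mathcal M}\tag{23}
$$

for some function $\kappa(s)$, the affine curvature. It is a classical fact that $\kappa$ is constant exactly for conics.

By linearity, $\dddot\phi=-\kappa\dot\phi$ at every temperature. At the saddle, $\dot\phi=0$ and $\ddot\phi=1/\dot{\mathcal M}$. Put $x=s-s_H$, and expand $\kappa=\sum\kappa_jx^j$ and $\mu/\mu(0)=\sum\mu_jx^j$. Solving for $\phi$ as a power series gives

$$
\begin{aligned}
w={}&1-\frac{\kappa_0}{12}x^2-\frac{\kappa_1}{30}x^3+\left(\frac{\kappa_0^2}{360}-\frac{\kappa_2}{60}\right)x^4+\left(\frac{\kappa_0\kappa_1}{420}-\frac{\kappa_3}{105}\right)x^5\\
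&+\left(\frac{13\kappa_0\kappa_2}{10080}+\frac{\kappa_1^2}{2016}-\frac{\kappa_4}{168}-\frac{\kappa_0^3}{20160}\right)x^6+\cdots .
\end{aligned}
$$

Equation (20) then yields

$$
\begin{aligned}
e_1={}&\mu_2+\frac{\kappa_0}{8},\\
e_2={}&\mu_4+\frac{5\kappa_0\mu_2}{24}+\frac{\kappa_1\mu_1}{12}+\frac{\kappa_2}{24}+\frac{3\kappa_0^2}{128},\\
e_3={}&\mu_6+\frac{7\kappa_0\mu_4}{24}+\frac{7\kappa_1\mu_3}{60}+\left(\frac{7\kappa_2}{120}+\frac{259\kappa_0^2}{5760}\right)\mu_2+\left(\frac{\kappa_3}{30}+\frac{17\kappa_0\kappa_1}{480}\right)\mu_1\\
&+\frac{\kappa_4}{48}+\frac{5\kappa_0\kappa_2}{288}+\frac{101\kappa_1^2}{14400}+\frac{5\kappa_0^3}{1024}.
\end{aligned}\tag{24}
$$

*Order $g$.* The coefficient $F_2$ vanishes throughout the interval if and only if

$$
\ddot\mu+\tfrac14\kappa\mu=0\tag{25}
$$

on the arc. This equation always has positive local solutions. Assume it holds, and write $p=\mu_1=\dot\mu/\mu$. Then

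$$
\mu_2=-\frac{\kappa_0}{8},\qquad \mu_3=-\frac{\kappa_1+p\kappa_0}{24},\qquad \mu_4=\frac{\kappa_0^2}{384}-\frac{\kappa_2+p\kappa_1}{48},
$$

$$
\mu_6=-\frac{\kappa_4+p\kappa_3}{120}+\frac{7\kappa_0\kappa_2}{5760}+\frac{\kappa_1^2}{2880}+\frac{p\kappa_0\kappa_1}{1920}-\frac{\kappa_0^3}{46080},
$$

and Eq. (24) reduces to

$$
e_2=\frac{\kappa_2+3p\kappa_1}{48},\qquad
e_3=\frac{\kappa_4}{80}+\frac{p(\kappa_3+\kappa_0\kappa_1)}{40}+\frac{\kappa_0\kappa_2}{192}+\frac{\kappa_1^2}{400}.\tag{26}
$$

*Order $g^2$.* The coefficient $F_3$ also vanishes if and only if $\ddot\kappa=-6p\dot\kappa$ on the arc. Differentiating this twice, with $\dot p=-\kappa/4-p^2$ from Eq. (25), gives

$$
\kappa_2=-3p\kappa_1,\qquad \kappa_3=\left(\frac{\kappa_0}{4}+7p^2\right)\kappa_1,\qquad
\kappa_4=\left(\frac{\kappa_1}{16}-\frac{5p\kappa_0}{4}-14p^3\right)\kappa_1 .\tag{27}
$$

*Order $g^3$.* Substitute Eq. (27) into $e_3$. The coefficient of $p^3\kappa_1$ is $-\frac{14}{80}+\frac7{40}=0$. That of $p\kappa_0\kappa_1$ is $-\frac1{64}+\frac1{32}-\frac1{64}=0$. The measure drops out, leaving $e_3=\left(\frac1{1280}+\frac1{400}\right)\kappa_1^2=\frac{21}{6400}\kappa_1^2$. Thus

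$$
F_2\equiv F_3\equiv0\quad\Longrightarrow\quad F_4=\frac{189}{1280}\,T\,\dot{\mathcal M}^3\,\dot\kappa^2 .\tag{28}
$$

If $F_4$ vanishes as well, the arc is a conic. This third condition is needed, since $\kappa=s^{-2}$ and $\mu=s^{1/2}$ satisfy the first two.

Conversely, let $\kappa$ be constant and let Eq. (25) hold. Put $y=2\sin(\sqrt\kappa\,x/2)/\sqrt\kappa$, continued analytically if $\kappa\le0$. Then $\phi-\phi_{\min}=\frac12\ddot\phi(0)\,y^2$ and $\mu/\mu(0)=\dot y+py$. The term $py$ is odd in $x$ and drops out. The remaining integral is Gaussian in $y$, so $c_\ell=0$ for all $\ell\ge1$.

For the black holes of Eq. (1) the obstruction comes one order earlier. Eliminating $p$ from Eq. (27) shows that $F_2\equiv F_3\equiv0$ requires

$$
6\dot\kappa\,\dddot\kappa-7\ddot\kappa^2-9\kappa\dot\kappa^2=0 .\tag{29}
$$

Since $\mathcal M$ and $\mathcal S$ are Laurent polynomials and $d/ds=\omega^{-1/3}d/dr$, the left side is $\omega^{-8/3}$ times a rational function of $r$. If it vanishes on an interval, it vanishes for all large $r$.

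At large $r$ we have $\omega\propto r^{2D-6}$, so $s\propto r^{(2D-3)/3}$ and $\dot{\mathcal S}\propto s^{(D-3)/(2D-3)}$. Equation (23) gives

$$
\kappa\simeq\frac{\gamma}{s^2},\qquad \gamma=\frac{D(D-3)}{(2D-3)^2}\in\left(0,\tfrac14\right).
$$

These asymptotics may be differentiated, because $\dot{\mathcal S}$ and $\kappa$ are algebraic in $r$. The left side of Eq. (29) then behaves as $36\gamma^2(1-\gamma)s^{-8}$, which is not zero.

This argument used only that $\mathcal M$ and $\mathcal S$ are Laurent polynomials of degrees $D-1$ and $D-2$ with positive leading coefficients. Static Lovelock-AdS black holes also have this property [21].

**Result 5.** *Consider an interval of temperatures and a measure as in Sec. IV B.*

*(a) In any theory, $\langle F\rangle=F_{\rm cl}+T/2+o(g^3)$ throughout the interval if and only if the mass-entropy arc lies on a conic and the measure obeys Eq. (25). The error is then smaller than every power of $g$.*

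*(b) For static Einstein, EGB and Lovelock AdS black holes in $D\ge4$, neutral or with Maxwell charge, no measure makes the error $o(g^2)$ on an interval. Near any temperature in the interval, some measure makes it $O(g^2)$.*

The conic case does occur in gravity. The nonrotating BTZ black hole has $\mathcal M\propto\mathcal S^2$, a parabola. In a finite cavity its energy is proportional to $1-\sqrt{1-\mathcal S^2/\mathcal S_0^2}$ up to a constant [23], which is an ellipse.

## V. Discussion

The Gaussian correction $T/2$ of Ref. [8] is the first term of a description that covers the whole EGB phase diagram. Three local integrals suffice in every dimension and at every order in $G_N$. One of them is the neutral five-dimensional black hole itself, which explains its resemblance to RN-AdS. In higher dimensions the Gauss-Bonnet term lowers the power of $r$ in the mass of a small black hole by two, which gives the rule $d=D-2$.

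The $T/2$ law holds at order $G_N^0$ in any theory when a single nondegenerate interior minimum dominates. It is not uniform near first-order transitions. It can be made exact to all orders only for conic equations of state.

Three limits of scope should be kept in mind. First, as in Refs. [6–10], we have treated a reduced integral, without graviton or matter determinants. Second, the identities of Sec. III hold for small $G_N$. The recursion fixes their ingredients to all orders, but it does not compute terms smaller than every power of $G_N$.

Third, the results depend on the measure to different degrees. Result 5 covers all measures independent of $G_N$ and $T$. The interior normal forms and Result 2 extend to densities that are positive and analytic near the minima and grow at most like a power, since such a density only multiplies $J$. Results 3 and 4, and the explicit values in Eqs. (11), (15) and (22), refer to the measure $dr$ of Ref. [8]. A density behaving as $r^{j-1}$ at the origin changes the thermal AdS exponent from $1/n$ to $j/n$. Deriving this behavior from the full gravitational path integral would fix the coefficient of the logarithm in Eq. (19), and remains open.
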